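\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}

\begin{document}

\title{Products of orthogonal projections and optimal factorizations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Corach and Maestripieri which describes all factorizations $T=PQ$ by orthogonal projections and minimizes $\|P-Q\|$ when $PQ$, or $PQP$, is prescribed. One commutation argument replaces the theory of angles between subspaces and the Krein-Krasnoselskii-Milman equality. We also derive directly the polar decomposition and the Moore-Penrose pseudoinverse of $PQ$.
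\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a complex Hilbert space of arbitrary dimension, $L(\cH)$ is its algebra of bounded operators and $\cP\subseteq L(\cH)$ consists of the orthogonal projections. We write $R(T)$ and $N(T)$ for the range and the nullspace of $T$, and $P_T$ and $Q_T$ for the orthogonal projections onto $\overline{R(T)}$ and $N(T)^\perp$. This note is concerned with the sets
$$
\XX=\{PQ: P,Q\in\cP\},\qquad \YY=\{PQP: P,Q\in\cP\}
$$
and with the sets of factorizations
$$
\XX_T=\{(P,Q)\in\cP\times\cP: PQ=T\},\qquad
\YY_S=\{(P,Q)\in\cP\times\cP: PQP=S\}.
$$
For $T\in\XX$, the set $\XX_T$ contains the {\it canonical pair} $(P_T,Q_T)$. The main theorem of G. Corach and A. Maestripieri \cite[3.7--3.10 and 4.2]{CM} parametrizes $\XX_T$ and shows that this pair is optimal. It has the smallest factors, and it minimizes $\|(P-Q)x\|$ for every $x$. Moreover, $\|P-Q\|<1$ exactly when the pair is canonical and $R(T)$ is closed, and then $\|P-Q\|^2=\|P_T-TT^*\|$. This solves the problem of minimizing $\|P-Q\|$ over $\XX_T$ and over $\YY_S$. Our purpose is to give a simpler proof of all these assertions.

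The characterization of $\XX$ and the canonical pair are due to T. Crimmins (see H. Radjavi and J. P. Williams \cite{RW}); an equivalent condition comes from Z. Sebesty\'en \cite{S}. Other proofs of Crimmins' theorem were given by Kh. D. Ikramov \cite{I}, for matrices, and by J. Bhattacharjee and J. Sarkar \cite{BhS}. The set $\YY$ was characterized by A. Arias and S. Gudder \cite{AG}. The substantial part of the optimality theorem is the computation of $\|P-Q\|$. In \cite{CM} it rests on the theory of the Friedrichs and Dixmier angles \cite{De}, on a study of the sum $\overline{R(T)}+N(T)$, and on the Krein-Krasnoselskii-Milman equality
$$
\|P-Q\|=\max\{\|P(I-Q)\|,\|Q(I-P)\|\},
$$
together with a classification of its cases. It can also be read from the canonical form of P. Halmos \cite{H}, \cite{BS}. Later work shortens the first route, because it gives quick ways of comparing the two terms of the maximum. T. Bice \cite[Section 2.2]{B}, whose formula (2.3) is the closest result to ours, compares spectra of products. H. H. Bauschke, A. Khan and W. M. Moursi \cite{BKM} prove the duality of Friedrichs angles by an estimate and a density argument.

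The proof below does not split $\|P-Q\|$ into two terms, so there is nothing to compare. It uses the classical fact that $(P-Q)^2$ commutes with $P$ and $Q$ (see C. Davis \cite{Da} and T. Kato \cite{K}): for the canonical pair, a function of $(P-Q)^2$ which annihilates $P$ must also annihilate $Q$. The only tools are the continuous functional calculus of one positive operator and the open mapping theorem.

Section 2 proves three lemmas. The main theorem is deduced from them in Section 3 for $\XX$ (Theorem \ref{main}) and in Section 4 for $\YY$ (Theorem \ref{mainY}). Nothing after Theorem \ref{mainY} is needed for that proof. The rest of Section 4 and Sections 5 and 6 treat the other results announced in the abstract of \cite{CM}: the characterization of $\YY$, the polar decomposition and the pseudoinverse. A final remark returns to angles.

\section{Preliminaries}

The orthogonal projection onto a closed subspace $\cM$ is written $P_\cM$, and $\oplus$ is an orthogonal sum. For $T,X\in L(\cH)$, the definitions of $P_T$ and $Q_T$ give $T=P_TT=TQ_T$ and
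\begin{equation}\label{cancel}
XT=0\iff XP_T=0,\qquad TX=0\iff Q_TX=0.
\end{equation}
Since $N(TT^*)=N(T^*)$, we have $P_{TT^*}=P_T$. If $P,Q\in\cP$, then $-I\le P-Q\le I$, so $\|P-Q\|\le1$.

The first lemma is a familiar observation.

\begin{lem}\label{ranges}
If $P,Q\in\cP$ and $T=PQ$, then
$$
R(P)=\overline{R(T)}\oplus\big(R(P)\cap N(Q)\big),\qquad
R(Q)=N(T)^\perp\oplus\big(R(Q)\cap N(P)\big).
$$
\end{lem}

\begin{proof}
We have $R(T)\subseteq R(P)$. If $x\in R(P)$ then $T^*x=Qx$, so $x\perp R(T)$ if and only if $Qx=0$. The second formula is the first one for $T^*=QP$.
\end{proof}

The proof of the next lemma is the main simplification.

\begin{lem}\label{key}
If $P,Q\in\cP$ and $N(PQ)=N(Q)$, then $\|P-Q\|^2=\|P-PQP\|$.
\end{lem}

\begin{proof}
The positive operator $D=(P-Q)^2=P+Q-PQ-QP$ satisfies $DP=PD=P-PQP$ and, by symmetry, $DQ=QD$. Put $c=\|DP\|\le\|D\|$ and $f(t)=\max\{t-c,0\}$. Then $K=f(D)$ commutes with $P$ and $Q$.

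The restriction of $D$ to the reducing subspace $R(P)$ has norm $c$, so $PK=KP=0$. Hence $PQK=KPQ=0$, and the hypothesis gives $QK=0$. Therefore $DK=0$, that is, $tf(t)$ vanishes on the spectrum of $D$. This means that $\|D\|\le c$.
\end{proof}

The last lemma is the usual closed range criterion.

\begin{lem}\label{closed}
If $\|T\|\le1$ and $S=TT^*$, the following are equivalent:
\begin{enumerate}
\item $\|P_T-S\|<1$;
\item $R(S)$ is closed;
\item $R(T)$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cM=\overline{R(T)}=\overline{R(S)}$.

$1\to2$: By the Neumann series, $S$ is invertible on $\cM$, so $R(S)=\cM$.

$2\to3$: $\cM=R(S)\subseteq R(T)\subseteq\cM$.

$3\to1$: By the open mapping theorem there is $k\ge1$ such that each $x\in\cM$ equals $Ty$ with $\|y\|\le k\|x\|$. Then $\|x\|^2=\langle y,T^*x\rangle\le k\|x\|\,\|T^*x\|$. Thus $k^{-2}P_T\le S\le P_T$.
\end{proof}

\section{The factorizations of $PQ$}

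We first recover the conditions of Sebesty\'en and Crimmins. The argument is a compact form of the cancellations made in \cite[Theorem 3.1]{CM} and \cite{BhS}.

\begin{teo}\label{crimmins}
For $T\in L(\cH)$, the following are equivalent:
\begin{enumerate}
\item $T\in\XX$;
\item $\|Tx\|^2=\langle Tx,x\rangle$ for every $x\in N(T)^\perp$;
\item $T^2=TT^*T$;
\item $T=P_TQ_T$.
\end{enumerate}
\end{teo}

\begin{proof}
$1\to2$: If $T=PQ$ and $x\in N(T)^\perp\subseteq R(Q)$, then $Tx=Px$, and $\|Px\|^2=\langle Px,x\rangle$.

$2\to3$: By polarization, $0=Q_T(T-T^*T)Q_T=Q_T(I-T^*)T$. Multiply by $T$ on the left.

$3\to4$: By (\ref{cancel}), $T(I-T^*)T=0$ gives $Q_T(I-T^*)P_T=0$, that is, $Q_TP_T=T^*$.

$4\to1$ is trivial.
\end{proof}

We come to the main theorem.

\begin{teo}\label{main}
Let $T\in\XX$.
\begin{enumerate}
\item The elements of $\XX_T$ are the pairs $(P_T+P_{\cM_1},\,Q_T+P_{\cN_1})$, where $\cM_1$ and $\cN_1$ are mutually orthogonal closed subspaces of $R(T)^\perp\cap N(T)$. In particular, the factorization is unique if and only if $R(T)^\perp\cap N(T)=\{0\}$.
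\item Every $(P,Q)\in\XX_T$ satisfies $(P-Q)^2\ge(P_T-Q_T)^2$, that is, $\|(P-Q)x\|\ge\|(P_T-Q_T)x\|$ for all $x\in\cH$.
\item Every non-canonical $(P,Q)\in\XX_T$ satisfies $\|P-Q\|=1$.
\item $\|P_T-Q_T\|=\|P_T-TT^*\|^{1/2}$. This number is less than $1$ if $R(T)$ is closed, and equals $1$ otherwise.
\end{enumerate}
\end{teo}

\begin{proof}
1. Given $(P,Q)\in\XX_T$, take the mutually orthogonal subspaces $\cM_1=R(P)\cap N(Q)$ and $\cN_1=R(Q)\cap N(P)$. By Lemma \ref{ranges}, $P=P_T+P_{\cM_1}$ and $Q=Q_T+P_{\cN_1}$, with $\cM_1\subseteq R(T)^\perp$ and $\cN_1\subseteq N(T)$. Also $\cM_1\subseteq N(Q)\subseteq N(T)$ and $\cN_1\subseteq N(P)\subseteq R(T)^\perp$. Conversely, for $\cM_1,\cN_1$ as in the statement, both sums belong to $\cP$, and all terms of their product vanish except $P_TQ_T=T$.

2 and 3. By item 1,
$$
(P-Q)^2=P+Q-T-T^*=(P_T-Q_T)^2+P_{\cM_1\oplus\cN_1}.
$$
This proves 2. For a non-canonical pair the last projection is nonzero, which forces $\|P-Q\|=1$.

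4. Lemma \ref{key} applies to the canonical pair, since $N(P_TQ_T)=N(T)=N(Q_T)$. It gives the formula, because $P_TQ_TP_T=TT^*$. The last assertion is Lemma \ref{closed}.
\end{proof}

Thus the canonical pair is the only minimizer of $\|P-Q\|$ on $\XX_T$ when $R(T)$ is closed, and every pair is a minimizer when it is not.

\section{The factorizations of $PQP$}

The value found in Theorem \ref{main} depends only on $TT^*$, so the problem for $\YY$ needs no further work.

\begin{teo}\label{mainY}
Let $S\in\YY$. The minimum of $\|P-Q\|$ on $\YY_S$ is $\|P_S-S\|^{1/2}$. More precisely:
\begin{enumerate}
\item If $R(S)$ is not closed, $\|P-Q\|$ is identically $1$ on $\YY_S$.
\item If $R(S)$ is closed and $(P,Q)\in\YY_S$, then $\|P-Q\|=\|P_S-S\|^{1/2}<1$ when $(P,Q)$ is the canonical pair of $PQ$, and $\|P-Q\|=1$ otherwise.
\end{enumerate}
\end{teo}

\begin{proof}
Let $(P,Q)\in\YY_S$ and $T=PQ$. Then $TT^*=S$, so $P_T=P_S$ and $(P_T,Q_T)\in\YY_S$. By Lemma \ref{closed}, $R(T)$ is closed if and only if $R(S)$ is. Apply items 3 and 4 of Theorem \ref{main}.
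\end{proof}

This completes the proof of the main theorem. The description of $\YY$ by Arias and Gudder \cite{AG} follows from the standard dilation of a positive contraction to a projection.

\begin{teo}\label{AG}
An operator $S$ belongs to $\YY$ if and only if $0\le S\le I$ and $\dim\overline{R(S-S^2)}\le\dim N(S)$.
\end{teo}

\begin{proof}
If $S=PQP$, then $0\le S\le I$, and $B=(I-P)QP$ satisfies $B^*B=S-S^2$ and $R(B)\subseteq N(P)\subseteq N(S)$. The partial isometry in the polar decomposition of $B$ embeds $\overline{R(S-S^2)}$ in $N(S)$.

Conversely, let $P=P_S$. Since $S$ is injective on $R(P)$, the positive operators $P-S$ and $S(P-S)=S-S^2$ have the same nullspace. So there is a partial isometry $U$ with initial space $\overline{R(P-S)}$ and range in $N(S)$. The two terms of $W=S^{1/2}+U(P-S)^{1/2}$ have orthogonal ranges, hence $W^*W=P$ and $Q=WW^*\in\cP$. Finally $PW=S^{1/2}$, so $PQP=S$.
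\end{proof}

\section{Polar factors of $PQ$}

Write the polar decomposition of $T$ as $T=|T^*|V_T$, where $|T^*|=(TT^*)^{1/2}$, $V_TV_T^*=P_T$ and $V_T^*V_T=Q_T$. Let $\cJ_\XX=\{V_T:T\in\XX\}$. The computations of this section are those of \cite[Section 5]{CM}, arranged so that no unbounded operator appears; see also \cite[Section 2.5]{B}.

\begin{teo}\label{polar}
If $T\in\XX$ and $V=V_T$, then $|T^*|=V^2V^*$ and $T=V^2$. Hence $V\mapsto V^2$ is a bijection from $\cJ_\XX$ onto $\XX$. A partial isometry $V$ belongs to $\cJ_\XX$ if and only if $V^2V^*$ is positive with range dense in $R(V)$.
\end{teo}

\begin{proof}
We have $|T^*|=TV^*=P_TQ_TV^*=P_TV^*$. Taking adjoints, $|T^*|=VP_T=V^2V^*$. This operator is positive, with range dense in $\overline{R(T)}=R(V)$, and $T=VP_TV=V^2$.

Conversely, let $V$ be a partial isometry with $A=V^2V^*\ge0$ and $\overline{R(A)}=R(V)$. Then $T=AV=A^*V=(VV^*)(V^*V)$ belongs to $\XX$, and $TT^*=A^2$. Thus $AV=AV_T$. Both $V$ and $V_T$ take values in $\overline{R(A)}$, where $A$ is injective, so $V=V_T$.
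\end{proof}

\begin{cor}
$\{|T^*|:T\in\XX\}=\YY$. For $A\in\YY$, the operators $T\in\XX$ with $|T^*|=A$ are
$$
T=A^2+A(P_A-A^2)^{1/2}U,
$$
where $U$ is any partial isometry from a subspace of $N(A)$ onto $\overline{R(P_A-A^2)}$.
\end{cor}

\begin{proof}
A positive $A$ equals $|T^*|$ for some $T\in\XX$ if and only if $A^2\in\YY$. The conditions of Theorem \ref{AG} are the same for $A^2$ and for $A$, because $N(A^2)=N(A)$ and $A^2-A^4=(I+A)A(A-A^2)$ has the same nullspace as $A-A^2$.

By Theorem \ref{polar}, the operators in question are the products $AV$ with $VV^*=P_A$ and $VP_A=A$. Writing $V=A+B$, these conditions become $BP_A=0$ and $BB^*=P_A-A^2$. By polar decomposition, they hold exactly when $B=(P_A-A^2)^{1/2}U$ with $U$ as stated.
\end{proof}

\section{On the pseudoinverse of $PQ$}

The Moore-Penrose pseudoinverse of a closed densely defined operator $B$ is given by its graph: $B^\dagger x=y$ means that $y\in N(B)^\perp$ and $By=P_{\overline{R(B)}}\,x$. Here and below, an equation includes the assertion that the vector lies in the domain of the operator applied to it.

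If $\cM,\cN$ are closed subspaces and the sum $\cN+\cM^\perp$ is direct and dense, let $P_{\cN//\cM^\perp}$ be the projection defined on that sum with range $\cN$ and nullspace $\cM^\perp$. These operators form the set $\tilde\cQ$ of closed, possibly unbounded, projections. The following is \cite[Theorem 6.2]{CM}, which extends a theorem of Penrose and Greville on matrices.

\begin{teo}
The map $T\mapsto T^\dagger$ is a bijection from $\XX$ onto $\tilde\cQ$, with inverse $E\mapsto E^\dagger$. Explicitly, $T^\dagger=P_{N(T)^\perp//R(T)^\perp}$.
\end{teo}

\begin{proof}
By Lemma \ref{ranges}, $(P_\cM,P_\cN)$ is the canonical pair of $T=P_\cM P_\cN$ if and only if $\cN\cap\cM^\perp=\cM\cap\cN^\perp=\{0\}$, that is, if and only if $\cN+\cM^\perp$ is direct and dense. So, by Theorem \ref{crimmins}, $T\mapsto E=P_{\cN//\cM^\perp}$ is a bijection from $\XX$ onto $\tilde\cQ$. For corresponding $T$ and $E$,
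$$
T^\dagger x=y\iff y\in\cN\ \text{ and }\ P_\cM y=P_\cM x\iff Ex=y.
$$
Using this description of the graph of $E$,
$$
E^\dagger y=x\iff x\in\cM\ \text{ and }\ Ex=P_\cN y\iff x=P_\cM P_\cN y.
$$
Thus $T^\dagger=E$ and $E^\dagger=T$.
\end{proof}

\begin{rem}
a) The duality of Friedrichs angles, one of the facts quoted in the preliminaries of \cite{CM}, is now a consequence of the main theorem. Given closed subspaces $\cM,\cN$, let $T=P_\cM(I-P_\cN)$. By Lemma \ref{ranges}, $P_T$ projects onto $\cM\cap(\cM\cap\cN)^\perp$, so the cosine of the Friedrichs angle is $c(\cM,\cN)=\|P_\cN P_T\|$ (see \cite[Proposition 1]{BKM}). Since $P_T-TT^*=P_TP_\cN P_T$, Theorem \ref{main} gives
$$
c(\cM,\cN)=\|P_T-Q_T\|.
$$
The right side does not change when $T$ is replaced by $T^*$. Hence $c(\cM,\cN)=c(\cN^\perp,\cM^\perp)$.

b) The identity in Lemma \ref{key} is not new: it can be deduced from \cite[Theorem I.6.34]{K}, from \cite{B} or from \cite{H}. The step from $PK=0$ to $QK=0$ is an elementary case of a familiar principle of operator algebras, that the left and right supports of an operator have the same central support. The contribution of this note is to use that step to obtain the optimality theorem directly.
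\end{rem}

\begin{thebibliography}{99}

\bibitem{AG} A. Arias and S. Gudder, Almost sharp quantum effects, J. Math. Phys. 45 (2004), 4196--4206.

\bibitem{BKM} H. H. Bauschke, A. Khan and W. M. Moursi, A short proof of Friedrichs angle duality, arXiv:2612.05052.

\bibitem{BhS} J. Bhattacharjee and J. Sarkar, Products of two orthogonal projections, arXiv:2411.01831.

\bibitem{B} T. Bice, The projection calculus, arXiv:1203.3845.

\bibitem{BS} A. B\"ottcher and I. M. Spitkovsky, A gentle guide to the basics of two projections theory, Linear Algebra Appl. 432 (2010), 1412--1459.

\bibitem{CM} G. Corach and A. Maestripieri, Products of orthogonal projections and polar decompositions, Linear Algebra Appl. 434 (2011), 1594--1609; arXiv:1011.5237.

\bibitem{Da} C. Davis, Separation of two linear subspaces, Acta Sci. Math. (Szeged) 19 (1958), 172--187.

\bibitem{De} F. Deutsch, The angle between subspaces of a Hilbert space, in: Approximation Theory, Wavelets and Applications, Kluwer, 1995, 107--130.

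\bibitem{H} P. R. Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{I} Kh. D. Ikramov, Products of orthoprojectors and a theorem of Crimmins, J. Math. Sci. (N.Y.) 182 (2012), 787--792.

\bibitem{K} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.

\bibitem{RW} H. Radjavi and J. P. Williams, Products of self-adjoint operators, Michigan Math. J. 16 (1969), 177--185.

\bibitem{S} Z. Sebesty\'en, Characterization of subprojection suboperators, Acta Math. Hungar. 56 (1990), 115--119.

\end{thebibliography}

\end{document}
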